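\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\X{\widetilde{X}}
\def\Orb{\mathcal{O}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the spectral decomposition for piecewise contracting interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calder\'on, Catsigeras and Guiraud decomposed the attractor of a piecewise contracting interval map into finitely many periodic orbits and minimal Cantor sets, assuming that the branches are injective and that the orbits of the one-sided limits avoid the boundaries of the pieces. We give a short and self-contained proof of their theorem. It rests on one fact: an orbit that avoids these boundary points and accumulates on one of them does so from both sides. Every $\omega$-limit set therefore attracts a neighborhood of itself, and the decomposition follows. The proof also shows that the components are pairwise disjoint, and it allows branches that are only weakly monotone.
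\end{abstract}

\section{Introduction}

Let $N\geq2$, let $c_0<c_1<\dots<c_N$ be real numbers, and put $X:=[c_0,c_N]$ and $\Delta:=\{c_1,\dots,c_{N-1}\}$. The components of $X\setminus\Delta$, numbered from left to right, are the \emph{pieces} $X_1,\dots,X_N$. We call $f:X\to X$ a \emph{piecewise contracting interval map} (PCIM) if, for some $\lambda\in(0,1)$, it is $\lambda$-Lipschitz on every piece. Each restriction $f|_{X_i}$ then extends to a $\lambda$-Lipschitz map $f_i:\overline{X_i}\to X$. The values of these \emph{branches} at the ends of their domains,
\[
d_0:=f_1(c_0),\qquad d_N:=f_N(c_N),\qquad d_k^-:=f_k(c_k),\quad d_k^+:=f_{k+1}(c_k)\quad(1\leq k\leq N-1),
\]
form a set denoted by $D$. The \emph{attractor} of $f$ is
\[
\Lambda:=\bigcap_{n\geq1}\Lambda_n,\qquad\text{where}\quad\Lambda_0:=X\quad\text{and}\quad\Lambda_{n+1}:=\overline{f(\Lambda_n\setminus\Delta)}.
\]
The points whose orbit never meets $\Delta$ form the forward invariant set
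\[
\X:=\bigcap_{n\geq0}f^{-n}(X\setminus\Delta).
\]

When $\Lambda$ avoids $\Delta$, it is a finite union of periodic orbits \cite{CGMU}. Periodic asymptotic behavior is the typical one \cite{Br,NPR}, but Cantor attractors already occur with two pieces \cite{GT}. For injective maps, the non-periodic dynamics was described through the complexity of the itineraries by Catsigeras, Guiraud and Meyroneinc \cite{CGM}, and through interval exchanges by Pires \cite{P}.

Calder\'on, Catsigeras and Guiraud \cite{CCG} determined the structure of $\Lambda$ without global injectivity. Their theorem was later applied to dimension and entropy in \cite{CV}, and Gaiv\~ao and Nogueira \cite{GN} obtained its bound on the number of periodic orbits of piecewise increasing maps without the hypothesis $D\subset\X$. To our knowledge, the original proof is the only one of the whole theorem. It describes $\Lambda$ by nested atoms and treats periodic limit sets with the Morse--Hedlund theorem. For Cantor limit sets it uses the minimal elements of a partial order on a quotient of a subset of $\Delta$, and it takes total disconnectedness from \cite{CGMU}. Our purpose is to give a proof that needs none of these tools.

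We write $\Orb(x):=\{f^n(x):n\geq0\}$, and $\omega(x)$ for the set of subsequential limits of $(f^n(x))_{n\geq0}$. A set \emph{accumulates on $c$ from both sides} if it meets $(c-\delta,c)$ and $(c,c+\delta)$ for every $\delta>0$. A \emph{Cantor set} is a nonempty compact subset of $\mathbb R$ with empty interior and no isolated point. The next two notions come from \cite{CCG}.

\begin{definition}
A set $A\subset X$ is \emph{pseudo-invariant} if, at each point of $A$, at least one of the one-sided limits of $f$ lies in $A$. It is \emph{$\X$-minimal} if $\overline{\Orb(x)}=A$ for all $x\in A\cap\X$.
\end{definition}

\begin{theorem}\label{MAIN}
Let $f$ be a PCIM that is monotone, not necessarily strictly, on each piece, and assume that $D\subset\X$. Then there are integers $N_1,N_2\geq0$ with the following properties.

\noindent 1) The attractor is a disjoint union
\begin{equation}\label{DECOMP}
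\Lambda=\Orb_1\cup\dots\cup\Orb_{N_1}\cup K_1\cup\dots\cup K_{N_2}
\end{equation}
of periodic orbits $\Orb_i\subset\X$ and of pseudo-invariant, $\X$-minimal Cantor sets $K_j$.

\noindent 2) For every $x\in\X$, the set $\omega(x)$ is one of the $\Orb_i$ or one of the $K_j$. Conversely, each of these sets equals $\omega(d_k^-)$ or $\omega(d_k^+)$ for some $k\in\{1,\dots,N-1\}$.

\noindent 3) Every $K_j$ contains a point of $\Delta$.

\noindent 4) If $c_k\in K_j\cap\Delta$, then $K_j$ accumulates on $c_k$ from both sides and
\[
K_j=\overline{\Orb(d_k^-)}=\overline{\Orb(d_k^+)}.
\]

\noindent 5) We have $1\leq N_1+N_2\leq\#D$ and $N_1+2N_2\leq2(N-1)$. If all the branches are nondecreasing, then also $N_1+N_2\leq N$.
\end{theorem}

A continuous injective function on an interval is monotone, so Theorem \ref{MAIN} contains the main theorem of \cite{CCG}. It says slightly more in three respects. The branches may have plateaus. The components are disjoint, whereas in \cite{CCG} they are shown to have no common point in $\X$. Finally, \cite{CCG} allows for a point $c_k\in K_j$ on the boundary of a gap of $K_j$, and asserts only one of the two equalities of part 4) at such a point; we find that this case never occurs.

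\begin{remark}
As in \cite{CCG}, one may add $c_0$ or $c_N$ to $\Delta$. Denote by $\X'$ and $\Lambda'$ the resulting sets, and assume $D\subset\X'$. Redefine $f$ by continuity at the added points and apply Theorem \ref{MAIN}. We have $\X'\subset\X$ and $\Lambda'\subset\Lambda$. By part 2), each component is the $\omega$-limit set of a point of $\X'$, hence lies in $\Lambda'$, and so $\Lambda'=\Lambda$. No $\Orb_i$ contains an added point, because the orbit of $d_0$ or $d_N$ would then meet that point. Thus the theorem holds with this convention too.
\end{remark}

The simplification comes from Theorem \ref{TWOSIDED}: the orbit of $x\in\X$ accumulates from both sides on \emph{every} point of $\omega(x)\cap\Delta$. The importance of the points of $\Delta$ approached from both sides was recognized in \cite{CGM,CCG}, where they are called left-right recurrently visited. Our proof of Theorem \ref{TWOSIDED} also borrows a device from \cite[Lemmas 3.13 and 3.14]{CCG}, that of keeping a point between two nearby orbit points. The new step is to apply this device to the preimages of a point of $\Delta$. No result from the literature is assumed below.

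In Section \ref{ROUTE} we state Theorem \ref{TWOSIDED} and derive Theorem \ref{MAIN} from it. Section \ref{PROOF} contains the proof of Theorem \ref{TWOSIDED}.

\section{Route of the proof of Theorem \ref{MAIN}}\label{ROUTE}

From now on $f$ satisfies the hypotheses of Theorem \ref{MAIN}. A \emph{limit set} is a set $\omega(x)$ with $x\in\X$; it is nonempty and compact. As is done for instance in \cite{CB}, we keep both values of the map on $\Delta$, and put
\[
F(y):=\{f(y)\}\quad\text{for }y\notin\Delta,\qquad F(c_k):=\{d_k^-,d_k^+\}\quad\text{for }c_k\in\Delta.
\]
The image of a set $A\subset X$ is then $F(A)=\bigcup_{i}f_i(A\cap\overline{X_i})$, which is compact if $A$ is. The graph of $F$ is the union of the graphs of the branches, so it is compact as well.

\subsection{Invariance and minimality of the limit sets}

\begin{lemma}\label{BASIC}
Every limit set $K$ satisfies $f(K\setminus\Delta)\subset K\subset F(K)$ and has zero Lebesgue measure.
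\end{lemma}

\begin{proof}
The first inclusion holds because $f$ is continuous at the points outside $\Delta$. For the second, write $K=\omega(x)$ with $x\in\X$, and let $z=\lim_j f^{n_j}(x)$ with $n_j\to\infty$. Along a subsequence, the points $f^{n_j-1}(x)$ lie in a single piece $X_i$ and converge to some $z'$. Then $z'\in K\cap\overline{X_i}$ and $z=f_i(z')$. Finally, since $K\subset F(K)$ and the branches are $\lambda$-Lipschitz,
\[
\Leb(K)\leq\sum_{i=1}^N\lambda\Leb(K\cap\overline{X_i})=\lambda\Leb(K),
\]
so $\Leb(K)=0$.
\end{proof}

\begin{theorem}[Two-sided accumulation]\label{TWOSIDED}
If $x\in\X$ and $c\in\omega(x)\cap\Delta$, then $\Orb(x)$ accumulates on $c$ from both sides.
\end{theorem}

The proof, given in Section \ref{PROOF}, uses only Lemma \ref{BASIC}. If $c_k\in\omega(x)\cap\Delta$, the theorem provides subsequences of the orbit of $x$ that tend to $c_k$ within $X_k$ and within $X_{k+1}$. Their images tend to $d_k^-$ and $d_k^+$, so both points belong to $\omega(x)$. Together with Lemma \ref{BASIC}, this gives
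\begin{equation}\label{INV}
F(K)=K\qquad\text{for every limit set }K.
\end{equation}
In particular, limit sets are pseudo-invariant.

We next show that invariance under $F$ makes a set attracting, which extends the familiar fact about periodic orbits \cite[Lemma 2.3]{CCG}. For a nonempty compact set $A\subset X$, put
\[
\rho(A):=\dist(A,\Delta\setminus A),
\]
with $\rho(A):=\infty$ if $\Delta\subset A$. Since $\Delta$ is finite, $\rho(A)>0$.

\begin{lemma}\label{ATTRACT}
Let $A\subset X$ be nonempty and compact, with $F(A)\subset A$. If $\dist(y,A)<\rho(A)$ and $y'\in F(y)$, then $\dist(y',A)\leq\lambda\dist(y,A)$.
\end{lemma}

\begin{proof}
This is clear if $y\in A$. Otherwise, let $a$ be a point of $A$ nearest to $y$. The point $y$ and the points strictly between $a$ and $y$ lie outside $A$, at distance less than $\rho(A)$ from it, so none of them is in $\Delta$. Hence $y\in X_i$ and $a\in\overline{X_i}$ for some $i$. Then $f_i(a)\in A$ and $|y'-f_i(a)|=|f_i(y)-f_i(a)|\leq\lambda|y-a|$.
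\end{proof}

\begin{corollary}\label{MINIMAL}
Two limit sets are equal or disjoint. If $K$ is a limit set, then $\omega(y)=K$ for every $y\in\X$ with $\dist(y,K)<\rho(K)$, and $K$ is $\X$-minimal.
\end{corollary}

\begin{proof}
By \eqref{INV} and Lemma \ref{ATTRACT}, every $y\in\X$ with $\dist(y,K)<\rho(K)$ satisfies $\omega(y)\subset K$. If a limit set $\omega(x)$ meets $K$, then some iterate of $x$ is such a point $y$, so $\omega(x)\subset K$. By symmetry, $\omega(x)=K$. This proves the first assertion, and turns the inclusion $\omega(y)\subset K$ into an equality. For $y\in K\cap\X$ we obtain $K=\omega(y)\subset\overline{\Orb(y)}\subset K$, where the last inclusion follows from \eqref{INV}.
\end{proof}

\subsection{The periodic and the Cantor case}

\begin{theorem}\label{DICHOTOMY}
Let $K$ be a limit set.

\noindent a) If $K\cap\Delta=\emptyset$, then $K$ is a periodic orbit contained in $\X$, and it equals $\omega(d_k^-)$ or $\omega(d_k^+)$ for some $k\in\{1,\dots,N-1\}$.

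\noindent b) If $c_k\in K\cap\Delta$, then $K$ is a Cantor set that accumulates on $c_k$ from both sides, and $K=\omega(d)=\overline{\Orb(d)}$ for both $d=d_k^-$ and $d=d_k^+$.
\end{theorem}

\begin{proof}
a) Here $f(K)=K$, so $K\subset\X$. Put $\rho:=\rho(K)=\dist(K,\Delta)$ and take $y\in K$. By Corollary \ref{MINIMAL} we have $y\in\omega(y)$, so $|f^p(y)-y|<\rho$ for some $p\geq1$. Two points of $K$ at distance less than $\rho$ lie in the same piece. Hence, by induction,
\[
|f^p(f^n(y))-f^n(y)|<\lambda^n\rho\qquad\forall\,n\geq0.
\]
Let $n\to\infty$ along a sequence for which $f^n(y)\to y$. Since $y\in\X$, the map $f^p$ is continuous at $y$, and we get $f^p(y)=y$. Thus $K=\omega(y)$ is a periodic orbit.

Now choose $a\in K$ and $c_k\in\Delta$ with $|a-c_k|=\rho$. No point of $\Delta$ lies strictly between them, so $a\in X_i$ with $i\in\{k,k+1\}$. The point $d:=f_i(c_k)\in\{d_k^-,d_k^+\}\subset\X$ is within $\lambda\rho<\rho$ of $f(a)\in K$, and Corollary \ref{MINIMAL} gives $\omega(d)=K$.

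b) Let $d\in\{d_k^-,d_k^+\}$. By \eqref{INV} we have $d\in K\cap\X$, so $K=\omega(d)=\overline{\Orb(d)}$ by Corollary \ref{MINIMAL}. By Theorem \ref{TWOSIDED}, the subset $\Orb(d)$ of $K$ accumulates on $c_k$ from both sides. In particular it is infinite, so the iterates of $d$ are pairwise distinct. Every point of $K=\omega(d)$ is therefore a limit of pairwise distinct points of $K$. Finally, $K$ has empty interior by Lemma \ref{BASIC}.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}

By Theorem \ref{DICHOTOMY}, the limit sets are exactly the members of the list
\begin{equation}\label{LIST}
\omega(d_1^-),\ \omega(d_1^+),\ \dots,\ \omega(d_{N-1}^-),\ \omega(d_{N-1}^+).
\end{equation}
Let $\Orb_1,\dots,\Orb_{N_1}$ be the distinct limit sets that avoid $\Delta$, and $K_1,\dots,K_{N_2}$ those that meet it. Their union $\Omega$ is compact, and $F(\Omega)=\Omega$ by \eqref{INV}.

\medskip
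\noindent 1) In view of \eqref{INV}, Corollary \ref{MINIMAL} and Theorem \ref{DICHOTOMY}, it remains to show that $\Lambda=\Omega$. Induction on $n$ gives
\[
f^n(\X)\subset\Lambda_n\subset F^n(X).
\]
So, for $x\in\X$, the closed set $\Lambda_n$ contains $f^t(x)$ for all $t\geq n$, and hence contains $\omega(x)$. This proves $\Omega\subset\Lambda$.

The converse is a standard compactness argument. Let $V:=\{y\in X:\dist(y,\Omega)<\rho(\Omega)\}$, and call a finite or infinite sequence $y_0,y_1,\dots$ a \emph{chain} if $y_{t+1}\in F(y_t)$ at each step. An infinite chain has a term in $\X$: if it avoids $\Delta$ then $y_0\in\X$, and if $y_t\in\Delta$ then $y_{t+1}\in D\subset\X$. From that term on, the chain is an orbit whose $\omega$-limit set lies in $\Omega$. Thus every infinite chain meets $V$.

It follows that, for some $m$, every chain $y_0,\dots,y_m$ meets $V$. Indeed, $X\setminus V$ and the graph of $F$ are compact, so arbitrarily long chains in $X\setminus V$ would yield an infinite one by diagonal extraction. Now let $z\in\Lambda$ and $n\geq m$. Since $z\in F^n(X)$, there is a chain $y_0,\dots,y_n=z$, and $y_t\in V$ for some $t\leq m$. Applying Lemma \ref{ATTRACT} with $A=\Omega$ from time $t$ on, we get
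\[
\dist(z,\Omega)\leq\lambda^{n-m}\diam X.
\]
As $n$ is arbitrary, $z\in\Omega$.

\medskip
\noindent 2), 3) and 4) follow from the definition of the $\Orb_i$ and $K_j$ and from Theorem \ref{DICHOTOMY}.

\medskip
\noindent 5) The list \eqref{LIST} has at least one and at most $\#D$ distinct members, so $1\leq N_1+N_2\leq\#D$. By Theorem \ref{DICHOTOMY}, each $\Orb_i$ fills at least one of its $2(N-1)$ places and each $K_j$ at least two. Hence $N_1+2N_2\leq2(N-1)$.

Suppose now that the branches are nondecreasing. As in \cite{CCG,GN}, we attach each limit set to an end of a piece. To get $N_1+N_2\leq N$, it suffices to show that every limit set $K$ equals $\omega(f_i(c_i))$ for some $i\in\{1,\dots,N\}$. If $c_k\in K\cap\Delta$, take $i=k$. If $K$ is a periodic orbit, put
\[
r:=\min\{c_i-a\ :\ 1\leq i\leq N,\ a\in K\cap X_i\}\geq0.
\]
Whenever $a\in K\cap X_i$ and $0\leq y-a\leq r$, we have $y\in\overline{X_i}$ and
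\begin{equation}\label{RIGHT}
0\leq f_i(y)-f(a)\leq\lambda(y-a).
\end{equation}
Take $a$ and $i$ that realize the minimum, and let $d:=f_i(c_i)\in D$. The orbit of $d$ avoids $\Delta$, so \eqref{RIGHT} gives by induction $0\leq f^n(d)-f^{n+1}(a)\leq\lambda^{n+1}r$ for all $n\geq0$. Therefore $\omega(d)=\omega(a)=K$. \qed

\section{Proof of Theorem \ref{TWOSIDED}}\label{PROOF}

Fix $x\in\X$ and $c\in\omega(x)\cap\Delta$. We show that $c$ has infinitely many preimages in $\omega(x)$. One of them must lie between two nearby points of $\Orb(x)$, and $f$ carries this property forward to $c$.

\subsection{Preliminary results}

\begin{lemma}\label{PAST}
There are pairwise distinct points $z_0=c,z_1,z_2,\dots$ in $\omega(x)\setminus\X$ such that $z_n\notin\Delta$ and $f(z_n)=z_{n-1}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Given $z_{n-1}\in\omega(x)\setminus\X$, Lemma \ref{BASIC} provides $z_n\in\omega(x)$ with $z_{n-1}\in F(z_n)$. Since $F(\Delta)\subset D\subset\X$, we have $z_n\notin\Delta$. So $f(z_n)=z_{n-1}$, and $z_n\notin\X$ because $\X$ is forward invariant. The points are distinct because the orbit of $z_n$ first meets $\Delta$ at time $n$.
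\end{proof}

Since $\Delta$ is finite, we can fix $\epsilon>0$ such that, for each $c'\in\Delta$, either $\Orb(x)$ accumulates on $c'$ from both sides, or it misses one of the intervals $(c'-\epsilon,c')$ and $(c',c'+\epsilon)$. Call a point $z$ \emph{enclosed} if
\[
a<z<b\qquad\text{for some }a,b\in\Orb(x)\text{ with }b-a<\epsilon.
\]
By the choice of $\epsilon$,
\begin{equation}\label{EPS}
\Orb(x)\text{ accumulates from both sides on every enclosed point of }\Delta.
\end{equation}

\begin{lemma}\label{FORWARD}
If $z\notin\X\cup\Delta$ is enclosed, then so is $f(z)$.
\end{lemma}

\begin{proof}
Take $a<z<b$ as in the definition. If $(a,z)$ meets $\Delta$, let $c'$ be the largest point of $(a,z)\cap\Delta$. It is enclosed, so by \eqref{EPS} we may replace $a$ by a point of $\Orb(x)\cap(c',z)$. We adjust $b$ in the same way. As $a,z,b\notin\Delta$, the interval $[a,b]$ now lies in one piece. Therefore $f(a)$ and $f(b)$ are points of $\Orb(x)$ at distance less than $\epsilon$, and $f(z)$ lies between them by monotonicity. It lies strictly between them, because $f(a),f(b)\in\X$ while $f(z)\notin\X$.
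\end{proof}

\subsection{End of the proof of Theorem \ref{TWOSIDED}}

The points $z_n$ of Lemma \ref{PAST} form a bounded infinite set, so three of them satisfy
\[
z_l<z_m<z_r\qquad\text{and}\qquad z_r-z_l<\epsilon.
\]
Since $z_l$ and $z_r$ are limits of points of $\Orb(x)$, the point $z_m$ is enclosed. Applying Lemma \ref{FORWARD} $m$ times, we see that $z_0=c$ is enclosed. By \eqref{EPS}, $\Orb(x)$ accumulates on $c$ from both sides. This proves Theorem \ref{TWOSIDED}, and with it Theorem \ref{MAIN}. \qed

\begin{thebibliography}{99}

\bibitem{Br} Br\'emont, J. Dynamics of injective quasi-contractions. {\it Ergodic Theory and Dynamical Systems} {\bf 26} (2006) 19--44.

\bibitem{CCG} Calder\'on, A., Catsigeras, E. and Guiraud, P. A spectral decomposition of the attractor of piecewise contracting maps of the interval. {\it Ergodic Theory and Dynamical Systems} {\bf 41} (2021). Statements are numbered here as in arXiv:1903.08591.

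\bibitem{CV} Calder\'on, A.E. and Villar-Sep\'ulveda, E. Piecewise contracting maps on the interval: Hausdorff dimension, entropy and attractors. arXiv:2309.09154.

\bibitem{CB} Catsigeras, E. and Budelli, R. Topological dynamics of generic piecewise continuous contractive maps in $n$ dimensions. arXiv:1003.2674.

\bibitem{CGM} Catsigeras, E., Guiraud, P. and Meyroneinc, A. Complexity of injective piecewise contracting interval maps. {\it Ergodic Theory and Dynamical Systems} {\bf 40} (2020). arXiv:1702.03599.

\bibitem{CGMU} Catsigeras, E., Guiraud, P., Meyroneinc, A. and Ugalde, E. On the asymptotic properties of piecewise contracting maps. {\it Dynamical Systems} {\bf 31} (2016) 107--135.

\bibitem{GN} Gaiv\~ao, J.P. and Nogueira, A. Dynamics of piecewise increasing contractions. arXiv:2007.08014.

\bibitem{GT} Gambaudo, J.M. and Tresser, C. On the dynamics of quasi-contractions. {\it Bulletin of the Brazilian Mathematical Society} {\bf 19} (1988) 61--114.

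\bibitem{NPR} Nogueira, A., Pires, B. and Rosales, R.A. Asymptotically periodic piecewise contractions of the interval. {\it Nonlinearity} {\bf 27} (2014) 1603--1610.

\bibitem{P} Pires, B. Symbolic dynamics of piecewise contractions. arXiv:1803.01226.

\end{thebibliography}

\end{document}
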